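# Linear eigenvalue statistics of random connection models: optimal moment conditions, non-degeneracy and Berry–Esseen bounds

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $A_n$ be the adjacency matrix of a weighted random connection model in a cube of volume $n$. We prove a central limit theorem for $\operatorname{Tr}f(A_n)$ for every integrable connection profile and for test functions with one derivative. Our moment conditions on the weights are necessary and sufficient for the product kernel, both for monomials and for the class of test functions of exponential growth. The limiting variance vanishes if and only if $f(t)=at$. We obtain the Berry–Esseen rate $n^{-1/2}$ for a Sobolev class of test functions under a second moment condition, and the rate $n^{-1/2+\varepsilon}$ for the whole class on which only qualitative convergence was known.

## 1. Introduction

### 1.1 The model

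Let $W_n\subset\mathbb R^d$ be the centred cube of volume $n$. The vertices of $G_n$ form a unit-intensity Poisson process in $W_n$ and carry independent marks distributed as $U\ge1$. We write $x=(\dot x,u_x)$ for a marked point and $\nu$ for the intensity measure of the marked process. Given the vertices, pairs are joined independently with probability
$$p(x,y)=\varphi\big(\|\dot x-\dot y\|^d/\kappa(u_x,u_y)\big).$$
Here $\varphi:[0,\infty)\to[0,1]$ is non-increasing and $\kappa$ is symmetric and measurable. We always assume
$$0<M_\varphi:=\int_{\mathbb R^d}\varphi(\|x\|^d)\,dx<\infty,\qquad 1\le\kappa(u,v)\le c_\kappa uv,\qquad \mathbb EU<\infty. \tag{1}$$
For $\kappa(u,v)=uv$, the finiteness conditions only say that degrees in the infinite-volume graph are finite. Let $A_n$ be the adjacency matrix of $G_n$, and put $L_n(f)=\operatorname{Tr}f(A_n)$.

### 1.2 Previous results

The best known results are due to Hirsch, Nam, Otto and Svane [HNOS], who extend the work [HNO] on random geometric graphs. Let $\mathcal H_c^2$ be the space of $f$ with $f,f',f''\in L^2(\operatorname{sech}^2(ct)\,dt)$, and consider the condition
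$$\int\varphi(\|x\|^d)^{1/4}dx<\infty. \tag{Q}$$
They prove the following.

- For a polynomial of degree $m$, $\operatorname{Var}L_n(f)/n$ has a limit $\sigma_f^2$ if $\mathbb EU^{3m-1}<\infty$. This rests on the stabilization central limit theorems of [CT, Pa].
- If (Q) holds and $\mathbb EU^{6m}<\infty$, the polynomial central limit theorem (CLT) holds, with rate $n^{-1/2}$ provided $\sigma_f>0$.
- If (Q) holds and $\mathbb Ee^{bU}<\infty$ for some $b>0$, the CLT holds for $f\in\mathcal H^2_c$ with $f(0)=0$. No rate is given.
- For polynomials other than $at$, one has $\sigma_f>0$ if $f(0)\neq0$ or if all coefficients have the same sign.

For sparse Erdős–Rényi graphs, CLTs are proved in [ST, BGM]; the latter treats test functions with integrable derivative. For the Anderson model, the polynomials with vanishing limiting variance are classified in [GW].

### 1.3 New results

None of our results uses (Q). We replace the exponential moment by the weaker condition
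$$\mathbb E\,e^{b\sqrt U}<\infty\quad\text{for every }b>0. \tag{SE}$$
All test functions are real and locally absolutely continuous.

**Theorem 1 (CLT).** Suppose that one of the following holds.

(a) $f'\in L^1(\mathbb R)$.

(b) $|f'(t)|\le C(1+|t|)^{m-1}$ and $\mathbb EU^m<\infty$ for an integer $m\ge1$.

(c) $f$ is a polynomial of degree $m$ and $\mathbb EU^{2\lfloor m/2\rfloor}<\infty$.

(d) $\int f'(t)^2e^{-c|t|}dt<\infty$ for some $c>0$, and (SE) holds.

Then $\sigma_f^2=\lim_n\operatorname{Var}L_n(f)/n$ exists and is finite, and
$$n^{-1/2}\big(L_n(f)-\mathbb EL_n(f)\big)\xrightarrow{d}\mathcal N(0,\sigma_f^2).$$

The class in (d) strictly contains every $\mathcal H_c^2$. By (b), the graph energy $\operatorname{Tr}|A_n|$ satisfies the CLT under (1) alone.

**Theorem 2 (necessity of the moment conditions).** Suppose $\kappa(u,v)\ge\max(u,v)$, as holds for $\kappa(u,v)=uv$. In each of the following cases there are no constants $b_n$ for which $(L_n(f)-b_n)/\sqrt n$ is tight:

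- $f(t)=t^m$ with $m\ge2$, and $\mathbb EU^{2\lfloor m/2\rfloor}=\infty$;
- (SE) fails, and $f(t)=\cosh(ct)-1$ with $c$ sufficiently large.

For such kernels, the CLT therefore holds on all the spaces $\mathcal H_c^2$ if and only if (SE) holds.

**Theorem 3 (non-degeneracy).** In Theorem 1, $\sigma_f=0$ if and only if $f(t)=at$ for some $a\in\mathbb R$.

Let $\delta_n(f)$ be the larger of the Kolmogorov and Wasserstein distances between $(L_n(f)-\mathbb EL_n(f))/\sqrt{\operatorname{Var}L_n(f)}$ and $\mathcal N(0,1)$. For $z=E+i\eta$ with $\eta>0$, put
$$P_\eta(t)=\frac{\eta}{\pi(t^2+\eta^2)},\qquad \theta_z(t)=\int_t^\infty P_\eta(s-E)\,ds=\frac1\pi\arg\frac1{t-z}.$$
Thus $L_n(\theta_z)$ is the number of eigenvalues below $E$, smoothed at scale $\eta$.

**Theorem 4 (rates).** Suppose $f$ is not of the form $at$, and let $\varepsilon>0$. The following bounds hold for all large $n$.

(i) If $f'\in L^1(\mathbb R)\cap H^s(\mathbb R)$ for some $s>1$ and $\mathbb EU^2<\infty$, then $\delta_n(f)\le Cn^{-1/2}$.

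(ii) If $f$ is a polynomial of degree $m$ and $\mathbb EU^{4\lfloor m/2\rfloor}<\infty$, or if $f$ is entire of exponential type and (SE) holds, then $\delta_n(f)\le Cn^{-1/2}$.

(iii) If (SE) holds and $f'$ has locally bounded variation with $\int e^{-c|t|}|df'(t)|<\infty$ for some $c>0$, then $\delta_n(f)\le C_\varepsilon n^{-1/2+\varepsilon}$. This class contains every $\mathcal H_c^2$.

(iv) If $U$ has all moments, then for every $E\in\mathbb R$ we have $\delta_n(\theta_{E+i\eta})\le C_{E,\varepsilon}\,n^{-1/2+\varepsilon}/\eta$, uniformly in $0<\eta\le1$.

The order $n^{-1/2}$ cannot be improved in general, since $\operatorname{Tr}A_n^2$ is integer-valued with variance $O(n)$. We do not claim that the moment conditions in Theorem 4 are optimal, and we do not treat test functions with jumps.

The second-order Poincaré inequalities of [LPS, LNS, TY] take moments of a second difference before integrating over its two points. This is the source of (Q). We instead sum over one point first (Proposition 5). For spectral statistics, the Ward identity and the Mecke formula control the resulting sums without any spatial decay estimate (Lemma 10).

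**Notation.** For a finite graph $G$, we write $|G|$ for the number of vertices, $A$ for the adjacency matrix, $d_x$ for the degree of $x$, and $F_f(G)=\operatorname{Tr}f(A)$. For a functional $F$, put
$$\Delta_xF(G)=F(G)-F(G-x).$$
The model on a bounded Borel set $W$ of positive volume is denoted by $G_W$. All our test functions satisfy $|f(t)|\le Ce^{C|t|}$. Hence all functionals below are bounded by $C^{1+|G|}$ and have all moments.

## 2. A normal approximation inequality

In this section $G$ is a random connection model with any finite diffuse intensity $\nu$ on a Borel space and any symmetric connection probability. Functionals are assumed to be bounded by $C^{1+|G|}$. Let $G+x$ be obtained by inserting $x$ with independently sampled edges. The Mecke formula reads
$$\mathbb E\sum_{x\in G}w_x(G)=\int\mathbb E\,w_x(G+x)\,\nu(dx).$$

Given $F$, define a symmetric matrix $D$ and its row sums by
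$$D_{xx}=|\Delta_xF|,\qquad D_{xy}=|\Delta_x\Delta_yF|\quad(x\ne y),\qquad r_x=\sum_{y\in G}D_{xy}.$$

**Proposition 5.** Let $\sigma^2=\operatorname{Var}F>0$. Put $\mathcal R=\mathbb E\sum_xr_x^4$. Alternatively, if $|\Delta_xF|\le K$ always, put $\mathcal R=K^2\,\mathbb E\sum_xr_x^2$. In either case, the distances between $(F-\mathbb EF)/\sigma$ and $\mathcal N(0,1)$ satisfy
$$d_{\rm Kol}\le\frac{12\sqrt{\mathcal R}}{\sigma^2},\qquad d_{\rm W}\le\frac{4\sqrt{\mathcal R}}{\sigma^2}+\frac1{\sigma^3}\,\mathbb E\sum_x|\Delta_xF|^3 .$$

The proof follows the scheme of [Ch, LPS], with the monotonicity argument of [SZ, LPY] for the Kolmogorov distance.

*Proof.* **Step 1: a covariance formula.** For $s\in[0,1]$, let $\Gamma$ be the random connection model whose vertices have colours $0,1,2$, with intensities $s\nu,(1-s)\nu,(1-s)\nu$. Connection probabilities ignore the colours. Let $\Gamma^0$ be the set of vertices of colour $0$. Let $G$ and $G'$ be the uncoloured subgraphs induced by the colours $\{0,1\}$ and $\{0,2\}$.

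Both $G$ and $G'$ have the original law. They are independent for $s=0$ and equal for $s=1$. Given $G$, each of its vertices lies in $\Gamma^0$ with probability $s$, and likewise for $G'$.

Let $\Phi$ be another functional. Differentiating the Poisson series for the expectation term by term gives
$$\frac d{ds}\mathbb E[\Phi(G)F(G')]=\int\mathbb E\big[(\Phi(G+x)-\Phi(G))(F(G'+x)-F(G'))\big]\nu(dx).$$
Indeed, the integrand is the effect of inserting $x$ into $\Gamma$ with colour $0$, minus the effects of inserting it with colours $1$ and $2$. By the Mecke formula,
$$\operatorname{Cov}(\Phi,F)=\int_0^1\mathbb E\sum_{x\in\Gamma^0}\Delta_x\Phi(G)\,\Delta_xF(G')\,\frac{ds}s. \tag{2}$$
Using $2ab\le a^2+b^2$, we recover the Poincaré inequality of [LNS]:
$$\operatorname{Var}F\le\mathbb E\sum_{x\in G}(\Delta_xF)^2. \tag{3}$$
It applies equally to functionals of $\Gamma$.

**Step 2: integration by parts.** For functionals $w_x(\Gamma)$, $x\in\Gamma$, put
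$$\bar w=\int\mathbb E[w_y(\Gamma+y)\mid\Gamma]\,\nu_\Gamma(dy),\qquad I(w)=\sum_xw_x-\bar w,$$
where $\nu_\Gamma$ is the intensity of $\Gamma$. The Mecke formula gives
$$\mathbb E[\Phi\, I(w)]=\mathbb E\sum_xw_x\,\Delta_x\Phi. \tag{4}$$
It also gives $\mathbb E\sum_xw_x\Delta_x\bar w=\mathbb E\sum_{x\ne y}w_x(\Gamma-y)\,\Delta_xw_y$. Since $\Delta_xI(w)=w_x+\sum_{y\ne x}\Delta_xw_y-\Delta_x\bar w$, taking $\Phi=I(w)$ in (4) yields
$$\mathbb EI(w)^2=\mathbb E\sum_xw_x^2+\mathbb E\sum_{x\ne y}\Delta_yw_x\,\Delta_xw_y\le\mathbb E\sum_xw_x^2+\mathbb E\sum_{x\ne y}(\Delta_yw_x)^2. \tag{5}$$

**Step 3: the main estimate.** For $x\in\Gamma^0$, put
$$v_x=\Delta_xF(G)\,\Delta_xF(G'),\qquad w_x=\Delta_xF(G)\,|\Delta_xF(G')|,$$
and put $v_x=w_x=0$ otherwise. Let $b_x=r_x$ in the first case of the proposition and $b_x=K$ in the second. Then $b_x$ bounds both $|\Delta_xF(G)|$ and $|\Delta_xF(G-y)|$. Primes denote evaluation at $G'$, and $D_{xy}=0$ if $y\notin G$.

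For $x\in\Gamma^0$ and $y\in\Gamma$, put $J_{xy}=D_{xy}b'_x+D'_{xy}b_x$. Then $|v_x|,|w_x|\le J_{xx}$, and $|\Delta_yv_x|,|\Delta_yw_x|\le J_{xy}$ for $y\ne x$. By (3) and (5), both $\operatorname{Var}\sum_xv_x$ and $\mathbb EI(w)^2$ are at most
$$Q_s:=\mathbb E\sum_{y\in\Gamma}\Big(\sum_{x\in\Gamma^0}J_{xy}\Big)^2\le4\,\mathbb E\sum_{x\in\Gamma^0}\sum_{y\in G}D_{xy}\,r_y\,(b'_x)^2 .$$
The inequality uses the symmetry between $G$ and $G'$, followed by Cauchy–Schwarz.

In the second case, the right side equals $4s\mathcal R$. In the first case, two applications of Young's inequality bound the double sum by
$$\sum_{x\in\Gamma^0}\Big(\frac13\sum_yD_{xy}r_y^3+\frac16r_x^4+\frac12(r_x')^4\Big),$$
whose expectation is $s\mathcal R$. So $Q_s\le4s\mathcal R$ in both cases, and
$$\int_0^1\sqrt{Q_s}\,\frac{ds}s\le4\sqrt{\mathcal R}. \tag{6}$$

**Step 4: Stein's method.** By scaling, assume $\mathbb EF=0$ and $\sigma=1$. Let $g$ be Lipschitz with $|g'|\le1$, and put $\epsilon_x=\Delta_xg(F)-g'(F)\Delta_xF$, evaluated at $G$. Apply (2) with $\Phi=g(F)$ and with $\Phi=F$. Together with (6), this gives
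$$|\mathbb E[g'(F)-Fg(F)]|\le4\sqrt{\mathcal R}+\int_0^1\mathbb E\sum_{x\in\Gamma^0}|\epsilon_x|\,|\Delta_xF(G')|\,\frac{ds}s. \tag{7}$$
We use the standard properties of solutions of Stein's equation [CGS, Lemmas 2.3 and 2.4].

For a $1$-Lipschitz test function, the solution has $|g'|\le1$ and $|g''|\le2$. Then $|\epsilon_x|\le(\Delta_xF)^2$, and Young's inequality gives the Wasserstein bound.

For the test function $\mathbf 1_{(-\infty,t]}$, the solution satisfies $g'(a)=ag(a)+\mathbf 1\{a\le t\}-\mathbb P(\mathcal N(0,1)\le t)$ and $|g'|\le1$. Moreover, $ag(a)$ is non-decreasing and bounded by $1$ in absolute value. Put $\psi(a)=ag(a)+\mathbf 1\{a>t\}$. Then $\psi$ is non-decreasing, $|\psi|\le2$, and $|g'(a)-g'(b)|\le|\psi(a)-\psi(b)|$. Hence $|\epsilon_x|\le\Delta_xF\cdot\Delta_x\psi(F)$. By (4), the expectation on the right of (7) is at most
$$\mathbb E[\psi(F)I(w)]\le2\sqrt{Q_s}.$$
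Now (6) gives the Kolmogorov bound. ∎

## 3. The effect of deleting a vertex

Let $G$ be a finite graph and $z=E+i\eta$ with $\eta>0$. Let $R=(A-z)^{-1}$, and let $R^x$ be the corresponding resolvent of $G-x$. Let $a_x$ be the indicator vector of the neighbours of $x$. For $x\neq y$, the Schur complement identities are
$$R_{xx}^{-1}=-z-a_x^{\top}R^xa_x,\qquad R_{xy}=-R_{yy}(R^ya_y)_x,\qquad R_{xx}-R^y_{xx}=-R_{xy}(R^ya_y)_x. \tag{8}$$
The Ward identity is $\sum_y|R_{xy}|^2=\operatorname{Im}R_{xx}/\eta$.

For $a,b$ in the upper half-plane we have $|a-b|^2\ge4|ab|\sin^2\frac{\arg a-\arg b}2$, and therefore
$$|\arg a-\arg b|\le\frac\pi2\,\frac{|a-b|}{\sqrt{|a||b|}}. \tag{9}$$

Let $\xi_x(t)$ be the number of eigenvalues of $G$ in $(-\infty,t]$ minus the corresponding number for $G-x$. By Cauchy interlacing, $\xi_x\in\{0,1\}$. Put $\zeta_x=\mathbf 1_{[0,\infty)}-\xi_x$. This function has compact support, and $\zeta_x(t)\in\{0,\operatorname{sgn}t\}$ for $t\neq0$.

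**Lemma 6.** We have
$$\Delta_xF_f=f(0)+\int f'\zeta_x,\qquad \Delta_xF_{\theta_z}=(P_\eta*\xi_x)(E)=\frac1\pi\arg R_{xx}. \tag{10}$$
If $v\ge0$ is even and non-decreasing on $[0,\infty)$, then
$$\sum_x\int|\zeta_x|\,v\le2\operatorname{Tr}\big[|A|\,v(A)\big]. \tag{11}$$

*Proof.* The first identity follows by summing $f(\lambda)=f(0)+\int f'(t)(\mathbf 1\{t\ge0\}-\mathbf 1\{t\ge\lambda\})\,dt$ over the two spectra. The definition of $\theta_z$ gives $\Delta_xF_{\theta_z}=(P_\eta*\xi_x)(E)\in(0,1)$. By Cramer's rule, $\pi\Delta_xF_{\theta_z}\equiv\arg R_{xx}$ modulo $2\pi$. Both numbers lie in $(0,\pi)$, so they are equal.

For (11), the function $g(t)=\int_0^{|t|}v$ is convex, with subgradient $g'(t)=\operatorname{sgn}(t)v(t)$. Let $B_x$ be the adjacency matrix of the edges at $x$. Jensen's inequality in an eigenbasis of $A$ gives
$$\operatorname{Tr}g(A-B_x)\ge\operatorname{Tr}g(A)-\operatorname{Tr}[g'(A)B_x].$$
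Since $g(0)=0$, it follows that $\int|\zeta_x|v=\Delta_xF_g\le\operatorname{Tr}[g'(A)B_x]$. Sum over $x$ and use $\sum_xB_x=2A$. ∎

## 4. Closed walks

Put $\alpha_j=\mathbb EU^j$. The *shape* of a closed walk is obtained by renaming its vertices $1,\dots,v$ in order of first appearance. Take any spanning tree of the graph traced by a shape, and let $k_1,\dots,k_v$ be its degrees.

Apply the Mecke formula, discard the non-tree edges, and integrate out leaves using $\int p(x,y)\,d\dot y\le c_\kappa M_\varphi u_xu_y$. The expected number of walks of this shape in $G_W$ is then at most
$$|W|\,(c_\kappa M_\varphi)^{v-1}\prod_{i=1}^v\alpha_{k_i}. \tag{12}$$
This is the tree estimate of [HNOS], which goes back to [HHO].

Call the shape *integrable* if (12) is finite for some spanning tree. Dominated convergence in the same integral gives the following fact.

> (∗) For an integrable shape, the expected number of walks in $G_W$ that contain a mark larger than $K$, or have spatial diameter larger than $K$, is at most $\epsilon(K)|W|$. Here $\epsilon(K)\to0$ as $K\to\infty$, uniformly in $W$.

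**Lemma 7.** Let $A$ be the adjacency matrix of $G_W$. The following hold uniformly in $W$.

(i) If $j,q\ge2$ and $\alpha_{j\lfloor q/2\rfloor}<\infty$, then every concatenation of $j$ closed walks of length $q$ from a common vertex has an integrable shape. In particular, $\mathbb E\sum_x((A^q)_{xx})^j\le C|W|$.

(ii) If $m\geq 1$ and $\alpha_m<\infty$, then $|W|^{-1}\mathbb E\operatorname{Tr}[A^{2m}\mathbf 1\{|A|>T\}]\to0$ as $T\to\infty$.

(iii) Under (SE), the finite numbers $\tau_\ell=\sup_W|W|^{-1}\mathbb E\operatorname{Tr}A^\ell$ satisfy $\tau_\ell^{1/\ell}=o(\ell)$. Consequently $\mathbb E\operatorname{Tr}e^{c|A|}\le C_c|W|$ for every $c$.

*Proof.* We first prove a combinatorial fact. *Let $k\ge2$. A closed walk of length at most $3k$, in which no vertex occupies more than $k$ cyclic positions, traces a graph with a spanning tree of maximum degree at most $k$.*

Start the walk at a most frequently occupied vertex $o$, and take the tree of first-entrance edges. Every vertex has at most $k$ children. So the tree works unless some $w\ne o$ has $k$ children. In that case $o$, $w$ and the children of $w$ occupy at least $3k$ positions, so there are no other vertices. Every step from $w$ goes to a child, so the walk returns to $o$ from a child $c$. The edge $co$ and the $k$ edges from $w$ to its children form the required tree.

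(i) A closed walk of length $q$ occupies each vertex at most $\lfloor q/2\rfloor$ times, and $q\le3\lfloor q/2\rfloor$. Apply the fact with $k=j\lfloor q/2\rfloor$.

(ii) All shapes of length $2m$ are integrable. This is clear for $m=1$ and follows from the fact for $m\geq2$. Write $A=A'+A''$, where $A'$ keeps the edges with both marks at most $K$. By (∗), and by (12) with marks restricted to $[1,K]$,
$$\mathbb E\operatorname{Tr}(A'')^{2m}\le\epsilon(K)|W|,\qquad \mathbb E\operatorname{Tr}(A')^{2m+2}\le C_K|W|.$$
The convex function $\phi(t)=(|t|-T/2)_+^{2m}$ satisfies
$$4^{-m}t^{2m}\mathbf 1\{|t|>T\}\le\phi(t)\le\min(t^{2m},4T^{-2}t^{2m+2}).$$
Since $\operatorname{Tr}\phi$ is convex on symmetric matrices,
$$\mathbb E\operatorname{Tr}\phi(A)\le\tfrac12\mathbb E\operatorname{Tr}\phi(2A')+\tfrac12\mathbb E\operatorname{Tr}\phi(2A'')\le C\big(C_KT^{-2}+\epsilon(K)\big)|W|.$$
Let $T\to\infty$ and then $K\to\infty$.

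(iii) For every $b>0$ we have
$$\alpha_j\le(2j)!\,b^{-2j}\,\mathbb Ee^{b\sqrt U}\le(16/b^2)^j\,((j-1)!)^2\,\mathbb Ee^{b\sqrt U}.$$
So for every $\beta>0$ there is $C_\beta$ with $\alpha_j\le\alpha_1\prod_{i=1}^{j-1}(C_\beta+\beta i^2)$ for all $j\ge1$.

Call a step of a walk *new* if it enters an unvisited vertex, and *old* otherwise. Use the tree of new steps in (12). For every $\varepsilon>0$, the quantity (12) divided by $|W|$ is then at most a product with one factor $C_\varepsilon+\varepsilon^2i^2$ for each new step. Here $i$ is the current tree degree of the vertex from which that step starts.

Fix which of the $\ell$ steps are new. This fixes the number $v\in[2,\ell]$ of vertices. We sum the product over the destinations of the old steps. For large $\ell$ the following bounds hold, whatever the earlier steps were.

- An old step followed by a new step contributes at most $\sum_w(C_\varepsilon+\varepsilon^2k_w^2)\le C_\varepsilon\ell+4\varepsilon^2\ell^2\le(3\varepsilon\ell)^2$, because the current degrees $k_w$ sum to at most $2\ell$.
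- Any other new step starts at a vertex of current degree at most $1$, and contributes at most $3\varepsilon\ell$.
- Any other old step contributes at most $v$.

If there are $r$ steps of the last kind, the total is at most $v^r(3\varepsilon\ell)^{\ell-r}$, and $\ell-r\ge v-1\ge v/2$.

Given $\delta\in(0,1)$, choose $3\varepsilon=\delta^{2/\delta}$. If $v\le\delta\ell$, the total is at most $(\delta\ell)^\ell$. If $v>\delta\ell$, it is at most $\ell^\ell(3\varepsilon)^{\delta\ell/2}=(\delta\ell)^\ell$. Hence $\tau_\ell\le(2\delta\ell)^\ell$ for large $\ell$. The last assertion follows by expanding $\cosh(cA)$. ∎

## 5. Proof of Theorem 1

Partition $\mathbb R^d$ into a grid of cubes of side $L$. Let $G_n^L$ be $G_n$ with all edges between different cubes deleted. Define the seminorms
$$[f]=\sup_W\Big(\frac{\operatorname{Var}F_f(G_W)}{|W|}\Big)^{1/2},\qquad \epsilon_L(f)=\limsup_{n\to\infty}\Big(\frac{\operatorname{Var}(F_f(G_n)-F_f(G_n^L))}n\Big)^{1/2}.$$
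Call $f$ *admissible* if $[f]<\infty$ and $\epsilon_L(f)\to0$ as $L\to\infty$. The graphs in different cubes are independent, so $\epsilon_L(f)\le2[f]$. Admissible functions therefore form a vector space that is closed under $[\cdot]$-limits.

**Admissible functions satisfy the theorem.** Let $Z_n$ and $Z_n^L$ be $F_f(G_n)$ and $F_f(G_n^L)$, centred and divided by $\sqrt n$. The cubes contained in $W_n$ contribute i.i.d. summands to $F_f(G_n^L)$. The remaining cubes contribute variance $o(n)$. Thus $Z_n^L\xrightarrow{d}\mathcal N(0,\sigma_L^2)$ and $\|Z_n^L\|_2\to\sigma_L$ for some $\sigma_L$.

Since $|\sigma_L-\sigma_{L'}|\le\epsilon_L(f)+\epsilon_{L'}(f)$, the limit $\sigma_f=\lim_L\sigma_L$ exists. Moreover,
$$\limsup_n\big|\|Z_n\|_2-\sigma_L\big|\le\epsilon_L(f),\qquad\limsup_n\big|\mathbb Ee^{itZ_n}-e^{-t^2\sigma_L^2/2}\big|\le|t|\,\epsilon_L(f).$$
Letting $L\to\infty$ gives both conclusions.

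It remains to prove admissibility. Constants are admissible. Call a walk *crossing* if it meets two cubes. A crossing walk either has diameter larger than $K$ or starts within distance $K$ of a cube boundary. By (∗) and the integral behind (12), every integrable shape satisfies
$$\lim_{L\to\infty}\limsup_{n\to\infty}n^{-1}\,\mathbb E\,\#\{\text{crossing walks of this shape}\}=0. \tag{13}$$

**Case (c).** It suffices to treat $f(t)=t^q$ with $2\le q\le m$. Here $\Delta_xF_f$ counts the closed walks of length $q$ that visit $x$, so $0\le\Delta_xF_f\le q(A^q)_{xx}$. By (3) and Lemma 7(i) with $j=2$, we get $[f]<\infty$.

Likewise, $\Delta_x(F_f(G_n)-F_f(G_n^L))$ is non-negative and at most $q$ times the number of crossing closed walks of length $q$ starting at $x$. So (3), Lemma 7(i) and (13) give $\epsilon_L(f)\to0$.

**Case (a).** By (3) and (10), $[f]\le|f(0)|+\|f'\|_1$. The functions $\theta_z'=-P_\eta(\cdot-E)$ span a dense subspace of $L^1$, because a bounded function with vanishing Poisson integral is zero. It therefore suffices to treat $f=\theta_z$.

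Let $\tilde R$ be the resolvent of $G_n^L$, and let $N_L$ be the number of deleted edges. The matrix $R-\tilde R$ has rank at most $2N_L$ and norm at most $2/\eta$. Hence $\sum_x|R_{xx}-\tilde R_{xx}|^2\le8N_L/\eta^2$. By (8), both $|R_{xx}|^{-1}$ and $|\tilde R_{xx}|^{-1}$ are at most $|z|+d_x/\eta$. Now (3), (9) and (10) give
$$\operatorname{Var}\big(F_f(G_n)-F_f(G_n^L)\big)\le\mathbb E\,\#\{x:d_x>K\}+C_{z,K}\,\mathbb EN_L .$$
The first term is at most $Cn/K$. Apply (13) to walks of length $2$, and then let $K\to\infty$.

For the remaining cases, let $f_T$ be the continuous function that equals $f$ on $[-T,T]$ and is constant on each side of this interval. It is admissible by case (a). It suffices to show that $h=f-f_T$ satisfies $[h]\to0$ as $T\to\infty$.

**Case (b).** For $T\ge1$ we have $|h'|\le Cw$, where $w(t)=|t|^{m-1}\mathbf 1\{|t|>T\}$. Since $|\zeta_x|\le1$,
$$\Big(\int|\zeta_x|w\Big)^2\le2\int|\zeta_x(t)|\,w(t)\int_{|s|\le|t|}w(s)\,ds\,dt\le4\int|\zeta_x(t)|\,|t|\,w(t)^2dt .$$
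By (10) and (11), $\sum_x(\Delta_xF_h)^2\le C\operatorname{Tr}[A^{2m}\mathbf 1\{|A|>T\}]$. Apply (3) and Lemma 7(ii).

**Case (d).** By Cauchy–Schwarz, (10) and (11),
$$\sum_x(\Delta_xF_h)^2\le2\operatorname{Tr}\big[|A|e^{c|A|}\big]\int_{|t|>T}f'(t)^2e^{-c|t|}dt .$$
Apply (3) and Lemma 7(iii). ∎

## 6. Proof of Theorem 2

In both cases $f(t)=\sum_{q\ge2}c_qt^q$ with $c_q\ge0$. Put $\gamma(b)=\sum_qc_qb^{\lfloor q/2\rfloor}$. We show that a contiguous change of measure shifts $L_n(f)$ by an arbitrarily large multiple of $\sqrt n$.

Fix $\rho>0$ with $\varphi(\rho^d)>0$. Insert into $G_n$ a vertex $x$ with mark $u\le K$. If $n$ is large in terms of $K$, then $W_n$ contains a cube of diameter $\rho u^{1/d}$ with a corner at $\dot x$. Split it into $j=\lceil u^{1/d}\rceil^d\ge u$ equal cubes. Their diameters lie in $[\rho/2,\rho]$.

Since $\kappa(u,\cdot)\ge u$, each small cube contains two vertices forming a triangle with $x$ with probability at least $2\delta$. Here $\delta>0$ depends only on $d$, $\varphi$ and $\rho$. The number $S_x\le j$ of such cubes has mean at least $2\delta j$, so $\mathbb P(S_x\ge\delta u)\ge\delta$.

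In $G_n+x$, both $(A^2)_{xx}$ and $(A^3)_{xx}$ are at least $S_x$. Concatenating walks gives $f(A)_{xx}\ge\gamma(S_x)$.

In our two cases, $\gamma(b)=b^{\lfloor m/2\rfloor}$ or $\gamma(b)=\cosh(c\sqrt b)-1$. So the hypotheses give $\mathbb E\gamma(\delta U)^2=\infty$. Put
$$g(u)=\gamma(\delta u)\mathbf 1\{u\le K\},\qquad\Sigma^2=\mathbb Eg(U)^2.$$
Then $\Sigma\to\infty$ as $K\to\infty$.

Form $\tilde G_n$ by inserting into $G_n$ an independent Poisson process $\omega$ of intensity $g(u_x)\nu(dx)/(\Sigma\sqrt n)$. The density of the law of $\tilde G_n$ with respect to that of $G_n$ has second moment $\exp\big(\int g^2d\nu/(\Sigma^2n)\big)=e$. Hence, for every event $\mathcal A$,
$$\mathbb P(\tilde G_n\in\mathcal A)\le\sqrt{e\,\mathbb P(G_n\in\mathcal A)}. \tag{14}$$

Counting walks that start in $\omega$ gives
$$F_f(\tilde G_n)-F_f(G_n)\ge Z:=\sum_{x\in\omega}g(u_x)\mathbf 1\{S_x\ge\delta u_x\}.$$
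For fixed $K$ we have $\mathbb EZ\ge\delta\Sigma\sqrt n$ and $\mathbb EZ^2\le\Sigma^2n+O(\sqrt n)$. By the Paley–Zygmund inequality, $\mathbb P(Z\ge\delta\Sigma\sqrt n/2)\ge\delta^2/5$ for large $n$.

Suppose $(L_n(f)-b_n)/\sqrt n$ is tight. By (14) there is $C$, independent of $K$ and $n$, such that with probability greater than $1-\delta^2/5$ both $F_f(G_n)$ and $F_f(\tilde G_n)$ lie within $C\sqrt n$ of $b_n$. This forces $\delta\Sigma/2\le2C$ for every $K$, a contradiction. ∎

## 7. Proof of Theorem 3

For positive integers $k_1,\dots,k_r$, the *chain* $H(k_1,\dots,k_r)$ consists of cliques of these sizes, with all edges between consecutive cliques and no other edges. Since $\operatorname{Tr}A_n=0$, Theorem 3 follows from the next two lemmas.

**Lemma 8.** For every chain $H$ there are $c_H>0$ and $n_H$, independent of $f$, such that $\operatorname{Var}L_n(f)\ge c_H\,F_f(H)^2\,n$ for $n\ge n_H$.

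*Proof.* Label the vertices of $H$ by $1,\dots,k$. Let $\pi(\mathbf x)$ be the probability that marked points $x_1,\dots,x_k$ induce exactly the labelled graph $H$. We first show that $\pi$ is not almost everywhere zero.

There is $r_0\in(0,\infty)$ with $\varphi>0$ on $[0,r_0)$ and $\varphi<1$ on $(r_0,\infty)$. Take $r_0=\sup\{r:\varphi(r)=1\}$ if this is positive, and otherwise take any $r_0>0$ with $\varphi(r_0)>0$.

Choose $K$ with $\mathbb P(U\le K)>0$. Colour each pair of marks $u,v\leq K$ by $\lfloor\log_{5/4}\kappa(u,v)\rfloor$; there are finitely many colours. By Ramsey's theorem and exchangeability, there is $\kappa_0$ such that, with positive probability, $k$ independent marks are at most $K$ and satisfy $\kappa(u_i,u_j)\in[\kappa_0,\frac54\kappa_0)$ for all $i\ne j$.

For such marks, place the $l$-th clique near the point $\frac{2l}3(r_0\kappa_0)^{1/d}e_1$. The argument of $\varphi$ is then below $r_0$ for edges of $H$ and above $r_0$ for non-edges. So $\pi>0$ on a set of positive measure.

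Let $B$ be the set of $k$-tuples in the window with marks and diameter at most $K$. After enlarging $K$, translation invariance gives $\int_B\pi\,d\nu^k\ge cn$ for large $n$.

Let $Y$ count the tuples in $B$ that form a connected component of $G=G_n$ equal to the labelled graph $H$. Put
$$q(\mathbf x,G)=\pi(\mathbf x)\prod_{i=1}^k\prod_{y\in G}(1-p(x_i,y)),\qquad\bar Y=\int_Bq(\mathbf x,G)\,\nu^k(d\mathbf x).$$
By the multivariate Mecke formula, every functional $\Phi$ satisfies
$$\mathbb E[\Phi\cdot(Y-\bar Y)]=\int_B\mathbb E\big[q(\mathbf x,G)\,(\Phi(G\sqcup H_{\mathbf x})-\Phi(G))\big]\nu^k(d\mathbf x),$$
where $G\sqcup H_{\mathbf x}$ is $G$ with a separate copy of $H$ placed at $\mathbf x$. We use this identity three times.

First, $\Phi=1$ gives $\mathbb EY=\mathbb E\bar Y$. The marks in $B$ are bounded, so
$$\mathbb Eq(\mathbf x,G)\ge\pi(\mathbf x)\exp\Big(-\sum_i\int p(x_i,y)\,\nu(dy)\Big)\ge c\,\pi(\mathbf x).$$
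Thus $\mathbb EY\ge c'n$.

Second, $\Phi=F_f$ gives $\operatorname{Cov}(F_f,Y-\bar Y)=F_f(H)\,\mathbb EY$.

Third, take $\Phi=Y-\bar Y$. Adding $H_{\mathbf x}$ increases $Y$ by at most $k!$. It decreases $\bar Y$ by at most $\int_B\sum_{i,j}p(x_i',x_j)\,\nu^k(d\mathbf x')\le C$. Hence $\operatorname{Var}(Y-\bar Y)\le C\,\mathbb EY$.

Cauchy–Schwarz now gives $\operatorname{Var}F_f\ge F_f(H)^2\,\mathbb EY/C$. ∎

**Lemma 9.** If $f$ is locally absolutely continuous and $F_f(H)=0$ for every chain $H$, then $f(t)=at$ for some $a$.

*Proof.* Let $\psi(x)=x-\lfloor x\rfloor-\frac12$ for $x\notin\mathbb Z$, with $\psi=0$ on $\mathbb Z$. Let $\mu$ be the Möbius function. We use a theorem of Davenport [Da]: the partial sums of $\sum_{l\ge1}\frac{\mu(l)}l\psi(lx)$ are uniformly bounded and converge almost everywhere to $-\frac1\pi\sin2\pi x$.

Put $g(t)=f(t-1)+f(-1)(t-1)$. It suffices to show that $g=0$. We have $g(0)=0$, and $\operatorname{Tr}g(A+I)=0$ for every chain.

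Let $J_r$ be the $r\times r$ tridiagonal matrix with ones on its three central diagonals. For the chain $H(k_1,\dots,k_r)$, the non-zero eigenvalues of $A+I$ are those of $J_r\operatorname{diag}(k_1,\dots,k_r)$. So $g$ sums to zero over the spectrum of every such matrix.

**Step 1: $g$ is odd and $2$-periodic.** Fix an integer $k\ge1$. Take $r=N-1$ and all $k_i=k$. The eigenvalues are $k+2k\cos(\pi j/N)$ for $1\le j<N$. The function
$$h(x)=g(k+2k\cos\pi x)+g(k-2k\cos\pi x)$$
is absolutely continuous on $[0,1]$. It satisfies $h(1-x)=h(x)$, and $\sum_{j=1}^{N-1}h(j/N)=0$ for all $N\ge1$. Euler's summation formula therefore gives
$$h(0)=N\int_0^1h+\int_0^1\psi(Nx)h'(x)\,dx .$$
The last integral tends to $0$ as $N\to\infty$, because $\psi$ is bounded and periodic with mean zero. Hence $\int_0^1h=0$ and $h(0)=0$, and so the last integral vanishes for every $N$.

Davenport's theorem and dominated convergence give $\int_0^1\sin(2\pi Nx)h'(x)\,dx=0$ for all $N$. Since $h'$ is odd about $1/2$, it vanishes almost everywhere. Thus $h\equiv0$, which means
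$$g(2k-t)=-g(t)\qquad(-k\le t\le3k).$$
For any $t$ and all large $k$, applying this with $k+1$ and with $k$ gives $g(t+2)=-g(2k-t)=g(t)$. Then also $g(-t)=g(2k-t)=-g(t)$.

**Step 2: $g$ is additive.** The matrix $J_3\operatorname{diag}(1,1,2)$ has characteristic polynomial $t^3-4t^2+2t+2$. This is irreducible by Eisenstein's criterion. Its roots $\lambda_1,\lambda_2,\lambda_3$ are real and distinct, with sum $4$.

The numbers $1,\lambda_1,\lambda_2$ are linearly independent over $\mathbb Q$. Otherwise $\lambda_2=a\lambda_1+b$ with $a,b\in\mathbb Q$. The Galois group contains the $3$-cycles, so the real affine map $t\mapsto at+b$ would permute the three roots cyclically. A monotone map cannot do this.

The chains $H(2j,2j,4j)$ give $\sum_{i=1}^3g(2j\lambda_i)=0$ for all $j\ge1$. By Step 1, this says
$$g(2j\lambda_1)+g(2j\lambda_2)=g(2j\lambda_1+2j\lambda_2).$$
By Kronecker's theorem, the points $(2j\lambda_1,2j\lambda_2)$ are dense modulo $2$. So $g$ is additive. Being bounded, it is zero. ∎

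## 8. Proof of Theorem 4

By Lemmas 8 and 9, $\operatorname{Var}L_n(f)\ge cn$ for large $n$. It remains to estimate the row sums in Proposition 5.

For quantities $X_x$ indexed by the vertices of $G_n$, write $\|X\|=(\mathbb E\sum_xX_x^2)^{1/2}$. The degree of an inserted vertex $y$ is Poisson with mean at most $Cu_y$. Hence $\mathbb E\sum_xd_x^2\le Cn$ if $\mathbb EU^2<\infty$.

For $z=E+i\eta$, define
$$q_x(z)=\sum_{y\ne x,\ y\not\sim x}\big|(P_\eta*\Delta_y\xi_x)(E)\big| .$$

**Lemma 10.** Let $\eta>0$. If $\mathbb EU^2<\infty$, then
$$\int_{\mathbb R}\|q(E+i\eta)\|^2dE\le Cn/\eta^2. \tag{15}$$
If $U$ has all moments, then for every $\varepsilon>0$,
$$\sup_E\|q(E+i\eta)\|\le C_\varepsilon n^{1/2+\varepsilon}/\eta. \tag{16}$$

*Proof.* By (8), (9) and (10),
$$\big|(P_\eta*\Delta_y\xi_x)(E)\big|=\frac1\pi\big|\arg R_{xx}-\arg R_{xx}^y\big|\le\frac{|R_{xy}|}{|R_{xx}|^{1/2}}\cdot\frac{|(R^ya_y)_x|}{|R^y_{xx}|^{1/2}} .$$
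By the Ward identity, the squares of the first factor sum over $y$ to at most $1/\eta$. Two applications of Cauchy–Schwarz give
$$q_x(z)^2\le\frac1\eta\sum_{y\ne x,\ y\not\sim x}d_y\sum_{w\sim y}\frac{|R^y_{xw}|^2}{|R^y_{xx}|}.$$
Here $w\ne x$, because $y\not\sim x$. Sum over $x$ and apply the Mecke formula to $y$. This turns $R^y$ into the resolvent of the whole graph:
$$\|q(z)\|^2\le\frac1\eta\,\mathbb E\sum_{x\ne w}m_w\frac{|R_{xw}|^2}{|R_{xx}|},\qquad m_w=\int p(y,w)\Big(1+\sum_{v\in G_n-w}p(y,v)\Big)\nu(dy). \tag{17}$$

We next bound the moments of $m_w$. For fixed $y$, the sum $\sum_{v\in G_n}p(y,v)$ is the conditional mean of the degree of an inserted vertex $y$. Its $L^k$ norm is therefore at most $C_ku_y$. Also $\int p(y,w)u_y\,\nu(dy)\le Cu_w\mathbb EU^2$. The Mecke formula and Minkowski's inequality give
$$\mathbb E\sum_wm_w^k\le C_kn\qquad\text{if }k\ge2\text{ and }\mathbb EU^k<\infty. \tag{18}$$

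By the Ward identity, the double sum in (17) is at most $\eta^{-1}|G_n|\max_wm_w$. By Hölder's inequality and (18), its expectation is at most $C_kn^{1+1/k}/\eta$. This proves (16).

For (15), the second identity in (8) gives $|R_{xw}|^2/|R_{xx}|=|R_{xw}|\,|(R^xa_x)_w|$. So the double sum in (17) is at most
$$\sum_wm_w^2\,|Re_w|^2+\sum_x|R^xa_x|^2,$$
where $|\cdot|$ is the Euclidean norm and $e_w$ is a coordinate vector. For any real symmetric $B$, the spectral theorem gives
$$\int_{\mathbb R}|(B-E-i\eta)^{-1}a|^2\,dE=\pi|a|^2/\eta.$$
Hence the left side of (15) is at most $\pi\eta^{-2}\,\mathbb E\sum_w(m_w^2+d_w)\le Cn/\eta^2$. ∎

We now pass from $\theta_z$ to other test functions. Let $f'\in L^1$ and $K=|f(0)|+\|f'\|_1$. By (10), $|\Delta_xF_f|\le K$ and $\Delta_y\Delta_xF_f=-\int f'\,\Delta_y\xi_x$. The function $\Delta_y\xi_x$ is bounded by $1$ and has compact support. Treating the neighbours of $x$ separately, we get
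$$r_x\le K(1+2d_x)+\rho_x,\qquad\rho_x=\sum_{y\ne x,\ y\not\sim x}\Big|\int f'\,\Delta_y\xi_x\Big|. \tag{19}$$
The last term in the Wasserstein bound of Proposition 5 is at most $K^3n/\sigma^3$. Put $\eta_j=2^{-j}$.

**Proof of (i).** The Fourier transform of $P_\eta$ is $e^{-\eta|k|}$. Let $I_0=\{|k|\le1\}$, and $I_j=\{2^{j-1}<|k|\le2^j\}$ for $j\geq1$. Define $g_j$ by
$$\hat g_j(k)=e^{\eta_j|k|}\,\widehat{f'}(k)\,\mathbf 1_{I_j}(k).$$
Then $f'=\sum_{j\ge0}P_{\eta_j}*g_j$ in $L^2$, and $\|g_j\|_2\le C2^{-js}$. Therefore
$$\rho_x\le\sum_j\int|g_j(E)|\,q_x(E+i\eta_j)\,dE.$$
Minkowski's inequality, Cauchy–Schwarz and (15) give $\|\rho\|\le C\sqrt n\sum_j2^{j(1-s)}\le C\sqrt n$. So $\|r\|\le C\sqrt n$ by (19), and the second case of Proposition 5 applies.

**Proof of (ii).** For $f(t)=t^q$ with $q\geq 2$, the entry $D_{xy}$ counts the closed walks of length $q$ that visit both $x$ and $y$. Hence $r_x\le q^2(A^q)_{xx}$. For $f(t)=\sum_qc_qt^q$, Minkowski's inequality gives
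$$\Big(\mathbb E\sum_xr_x^4\Big)^{1/4}\le|c_0|n^{1/4}+\sum_{q\ge2}|c_q|\,q^2\Big(\mathbb E\sum_x((A^q)_{xx})^4\Big)^{1/4}.$$
For a polynomial, this is $O(n^{1/4})$ by Lemma 7(i) with $j=4$.

For $f$ of exponential type, $|c_q|\le(C/q)^q$. By Jensen's inequality, $\sum_x((A^q)_{xx})^4\le\operatorname{Tr}A^{4q}$. By Lemma 7(iii), $\tau_{4q}^{1/4}=(o(q))^q$. So the bound is again $O(n^{1/4})$.

In both situations $\mathcal R=O(n)$ and $\mathbb E\sum_x|\Delta_xF_f|^3\le n+\mathcal R$. The first case of Proposition 5 applies.

**Proof of (iii).** The hypothesis gives $|f(t)|+|f'(t)|\le Ce^{c|t|}$. Put $T=\varepsilon c^{-1}\log n$, and let $f_T$ be as in Section 5. Then
$$|L_n(f)-L_n(f_T)|\le C\,|G_n|\,e^{c\|A_n\|_{\rm op}}\,\mathbf 1\{\|A_n\|_{\rm op}>T\}.$$
By Lemma 7(iii), $\mathbb Ee^{b\|A_n\|_{\rm op}}\le C_bn$ for every $b$. Taking $b$ large shows that the difference is non-zero with probability $O(1/n)$ and has $L^2$ norm $O(1/n)$. In particular, the means and standard deviations differ by $O(1/n)$. It follows that $\operatorname{Var}L_n(f_T)\ge c'n$ and $\delta_n(f)\le\delta_n(f_T)+O(1/n)$.

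Put $\phi=f_T'$. Its $L^1$ norm and its total variation are at most $Cn^\varepsilon$. Let $g_0=\phi$, and $g_j=\phi-P_{\eta_j}*\phi$ for $j\ge1$. Since $P_\eta*P_\eta=P_{2\eta}$, telescoping gives
$$\phi=\sum_{j=0}^JP_{\eta_j}*g_j+g_J\qquad(J\ge1).$$
We have $\|\phi-\phi(\cdot-t)\|_1\le Cn^\varepsilon\min(|t|,1)$. Integrating against $P_{\eta_j}$ gives $\|g_j\|_1\le Cn^\varepsilon(j+1)2^{-j}$. For the function $f_T$, the quantity in (19) satisfies
$$\rho_x\le\sum_{j=0}^J\int|g_j(E)|\,q_x(E+i\eta_j)\,dE+|G_n|\,\|g_J\|_1 .$$
Take $J=\lceil\log_2n\rceil$. By (16) and $\mathbb E|G_n|^3\le Cn^3$, we get $\|r\|\le Cn^{1/2+2\varepsilon}\log^2n$. Proposition 5 with $K\le Cn^\varepsilon$ gives $\delta_n(f_T)\le Cn^{-1/2+4\varepsilon}$. Since $\varepsilon$ is arbitrary, the bound in (iii) follows.

Finally, if $f\in\mathcal H_c^2$, then $\int e^{-2c|t|}|f''(t)|\,dt<\infty$ by Cauchy–Schwarz. So $f$ belongs to the class in (iii).

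**Proof of (iv).** The chain $H=H(k,k,k)$ has the eigenvalue $k(1-\sqrt2)-1$, which is below $E$ for large $k$. Since $\theta_z>0$, we have $F_{\theta_z}(H)\ge1/2$ for every $\eta$. Lemma 8 gives $\operatorname{Var}L_n(\theta_z)\ge c_En$, uniformly in $\eta$.

By (10), $|\Delta_xF_{\theta_z}|\le1$ and $r_x\le1+d_x+q_x(z)$. Apply (16) and Proposition 5 with $K=1$. ∎
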